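\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,mathrsfs,fullpage}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\bE}{\mathbb E}
\newcommand{\bR}{\mathbb R}
\newcommand{\sF}{\mathscr F}
\newcommand{\rd}{\mathrm d}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pr}{\par\noindent{\bf Proof\,:~}}
\newcommand{\epr}{\hfill$\blacksquare$\par\medskip}
\numberwithin{equation}{section}

\title{A short proof of the parametric risk bound for\\
mean speed estimation from Smoluchowski count data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Particles of a Poisson cloud in $\bR^d$ move with independent constant
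velocities, and the number of them inside a ball is recorded during a time
interval of length $T$. Goldenshluger and Jacobovic proved that a kernel
estimator of the slope of the covariance function at zero recovers the mean
speed at the rate $T^{-1/2}$. We give a short elementary proof of their
theorem for the same estimator. We show that, up to a negligible error, the
estimator is an affine function of one Poisson variable, the number of
particles that visit the ball. The argument needs only a second moment of the
speed and no lower bound on the bandwidth, and it gives the exact asymptotic
risk.
\end{abstract}

\section{Introduction}
The number of moving particles in a fixed region fluctuates, and these
fluctuations carry information on the motion even when no individual particle
can be followed. Goldenshluger and Jacobovic (2024), hereafter GJ, developed a
statistical theory for such data. This note concerns their theorem that the
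mean speed can be estimated at the parametric rate.

\paragraph{The model.}
Let $(\xi_j)$ be the points of a Poisson process on $\bR^d$, $d\geq1$, with
constant intensity $\lambda>0$. Let $(v_j)$ be independent copies of a random
vector $v$ with law $G$, independent of $(\xi_j)$. For the closed ball $B$ of
radius $r$ about the origin put
\[
 N(t):=\sum_j {\bf 1}\{\xi_j+v_jt\in B\},\qquad \rho:=\lambda\vol(B).
\]
This is the {\em Smoluchowski process} of the {\em undeviated uniform motion}.
The parameters $\lambda$ and $r$ are known, and the data are
$\{N(t),0\leq t\leq T\}$. We write $F$ for the distribution of the speed
$\|v\|$. The quantity to be estimated is $\mu:=\bE\|v\|$.

\paragraph{Related literature.}
The use of the mean squared increment $\bE|N(s+t)-N(s)|^2$ for inference goes
back to Smoluchowski (1914); see Kac (1959, Chapter~III). It is still a working
tool in physics, for instance in the study of self-propelled particles by
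Cerdin et al.\ (2026). Lindley (1956) connected the mean speed with the slope
of the covariance function at zero. For the closely related $M/G/\infty$ queue,
Goldenshluger (2016) estimated the arrival rate through that slope. He also
remarked that, under continuous observation, counting the upward jumps
estimates it at the parametric rate.

The result we reprove is Theorem~4.1 of GJ (numbering follows the arXiv version
of August 2021), and we know of no proof other than theirs. That proof starts
from an exact formula for the covariance of two empirical covariances. It
integrates the formula against two copies of the kernel and splits the
resulting fourfold integrals into regions. Cancellations are then extracted by
Taylor expansion, using bounds on two derivatives of the correlation function
and on its integral.

\paragraph{The paper contribution.}
We make the cancellation at the level of sample paths. Apart from end effects,
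the empirical covariance at lag $t$ equals its value at lag $0$ minus half the
average squared increment, and the kernel annihilates the first term. A
particle affects the increments only when it crosses the boundary of $B$, which
it does at most twice. The variance bound then takes a few lines, however long
the memory of $N$ may be. One further covariance identifies the estimator,
asymptotically, with a count of visitors.

This gives the theorem of GJ with the absolute constant $C=\sqrt2$
(Theorem~\ref{th:GJ}), as a consequence of a sharper statement under weaker
assumptions (Theorem~\ref{th:sharp}). No result of GJ is used. Squared
increments and arrival counts are old ideas, as noted above, and comparing a
statistic with a linear one through their covariance is the projection method
of H\'ajek (1968). Our contribution is to combine them into the expansion of
Proposition~\ref{prop:expansion}. The results of GJ on the speed distribution
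and on Brownian displacement are not treated here.

\paragraph{Organization of the paper.}
Section~\ref{sec:prop} contains two elementary lemmas. The expansion of the
empirical covariance is stated in Section~\ref{sec:cov}, and the risk bounds in
Section~\ref{sec:speed}. Sections~\ref{sec:pcov} and~\ref{sec:pspeed} contain
their proofs.

\paragraph{Notation.}
We write $\|X\|_2:=(\bE X^2)^{1/2}$ for a random variable $X$, and
$m(f):=\int f\,\rd m$ for a measure $m$. Let $\omega_d$ be the volume of the
unit ball in $\bR^d$, with $\omega_0=1$, and put
\[
 b_d:=\frac{\omega_d}{\omega_{d-1}}=\int_{-1}^1(1-u^2)^{(d-1)/2}\,\rd u
 ={\rm Beta}\big(\tfrac{d+1}{2},\tfrac12\big)\leq 2,
 \qquad
 \Lambda:=\lambda\omega_{d-1}r^{d-1}\mu=\frac{\rho\mu}{rb_d}.
\]
Throughout, $T\geq2$ and $\bE\|v\|^2\leq L$, so that $\mu\leq\sqrt L$. The
letter $c$ denotes finite constants that depend only on $d,r,\lambda,L$ and may
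change from line to line. In particular $\Lambda\leq c$.

\section{Properties of the Smoluchowski process}\label{sec:prop}
By the marking theorem (Last and Penrose 2018, Theorem~5.6), the pairs
$(\xi_j,v_j)$ form a Poisson process $\eta$ on $\bR^d\times\bR^d$ with
intensity measure $\nu:=\lambda\,\rd x\otimes G$. For $s\in\bR$ let
$\chi_s(x,v):={\bf 1}\{x+vs\in B\}$. Then $N(s)=\eta(\chi_s)$ is a Poisson
variable with mean $\nu(\chi_s)=\rho$.

\subsection{Moments}
The following identities are classical.
\begin{lemma}\label{lem:mom}
Let $\nu(V)<\infty$, and let $f,g$ be measurable functions with values in
$\{-1,0,1\}$ that vanish outside $V$ and satisfy $\nu(f)=\nu(g)=0$. Then
\[
 \bE\,\eta(f)^2=\cov\{\eta(f)^2,\eta(V)\}=\nu(f^2),\qquad
 \cov\{\eta(f)^2,\eta(g)^2\}=\nu(f^2g^2)+2\nu(fg)^2 .
\]
\end{lemma}
\pr
Split $V$ into finitely many cells on which $f$ and $g$ are constant. The cell
counts are independent Poisson variables, and every cumulant of a Poisson
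variable equals its mean. By multilinearity, the joint cumulant
$\kappa(\eta(f_1),\ldots,\eta(f_k))$ therefore equals $\nu(f_1\cdots f_k)$
whenever each $f_i\in\{f,g,{\bf 1}_V\}$. It remains to recall that for centered
$X,Y$ and arbitrary $W$, all with finite fourth moments,
$\cov\{X^2,W\}=\kappa(X,X,W)$ and
$\cov\{X^2,Y^2\}=\kappa(X,X,Y,Y)+2\kappa(X,Y)^2$.
\epr

\subsection{Visits and increments}
For a fixed lag $t>0$ define
\[
 \delta_s:=\chi_{s+t}-\chi_s,\qquad
 V:=\{(x,v):\ x+vs\in B\ \text{for some}\ s\in[0,T]\}.
\]
Thus $N(s+t)-N(s)=\eta(\delta_s)$, and $\eta(V)$ is the number of particles
that visit $B$ during $[0,T]$. Note that $\nu(\delta_s)=0$, and that $\delta_s$
vanishes outside $V$ for $0\leq s\leq T-t$.

\begin{lemma}\label{lem:geom}\mbox{}
\begin{itemize}
\item[{\rm (a)}] $\nu(V)=\rho+\Lambda T$.
\item[{\rm (b)}] $\nu(\delta_s^2)=2t\Lambda_t$, where $\Lambda_t$ does not
depend on $s$ and $0\leq\Lambda-\Lambda_t\leq ct$.
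\item[{\rm (c)}] $\int_{\bR}\delta_s^2(x,v)\,\rd s\leq 2t$ for every $(x,v)$.
\end{itemize}
\end{lemma}
\pr
Fix $v\neq0$ and slice $\bR^d$ by lines parallel to $v$. The lines that meet
$B$ are indexed by the points $y$ of a $(d-1)$-dimensional ball $D$ of radius
$r$, whose volume is $\omega_{d-1}r^{d-1}$. (For $d=1$, $D$ is a single point
of unit mass.) The line with index $y$ meets $B$ in a chord of length
$\ell(y)=2(r^2-\|y\|^2)^{1/2}$, and on this line $\{x:\chi_s(x,v)=1\}$ is the
chord translated by $-vs$. Hence the sections of $V$ and of $\{\delta_s\neq0\}$
have lengths $\ell(y)+\|v\|T$ and $2\min\{\ell(y),\|v\|t\}$ respectively.
Integrating over $y$ and $v$ gives (a), and gives
$\nu(\delta_s^2)=2t\Lambda_t$ with
\[
 \Lambda_t:=\frac{\lambda}{t}\,\bE\int_D\min\{\ell(y),\|v\|t\}\,\rd y .
\]
Particles with $v=0$ obviously obey the same formulas. Since
$0\leq a-\min\{\ell,a\}\leq a^2/\ell$ for $a\geq0$ and $\ell>0$,
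\[
 0\leq\Lambda-\Lambda_t\leq\lambda t\,\bE\|v\|^2\int_D\frac{\rd y}{\ell(y)} .
\]
The last integral is finite because $\ell(y)\geq2\sqrt{r(r-\|y\|)}$. This
proves (b).

By convexity of $B$, the set $I=\{s\in\bR:x+vs\in B\}$ is an interval, possibly
empty or equal to $\bR$. If $\delta_s(x,v)\neq0$, then $[s,s+t]$ contains one
of the at most two finite endpoints of $I$. This proves (c).
\epr

In view of (a), the statistic
\begin{equation}\label{eq:tilde}
 \tilde\Lambda:=\frac{\eta(V)-\rho}{T}\qquad\text{satisfies}\qquad
 \bE\tilde\Lambda=\Lambda,\quad
 \var\tilde\Lambda=\frac{\Lambda}{T}+\frac{\rho}{T^2}.
\end{equation}
Moreover $0\leq N(s)\leq\eta(V)$ on $[0,T]$, and $\eta(V)$ has all moments.
This justifies the uses of Fubini's theorem below.

\section{Covariance function estimation}\label{sec:cov}
Put $Z(s):=N(s)-\rho$, and let
\[
 \hat R(t):=\frac1{T-t}\int_0^{T-t}Z(s)Z(s+t)\,\rd s,\qquad 0\leq t<T,
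\]
be the empirical covariance function. Near the origin it is close to a straight
line with the random slope $-\tilde\Lambda$.

\begin{proposition}\label{prop:expansion}
For $0<t\leq1$,
\[
 \hat R(t)=\hat R(0)-t\tilde\Lambda+\varepsilon(t),\qquad
 \|\varepsilon(t)\|_2\leq c\,t\Big(t+\frac1T\Big).
\]
\end{proposition}

\begin{remark}
Slow particles can make the covariance function of $N$ non-integrable, and then
$\hat R(0)$ fluctuates on a scale larger than $T^{-1/2}$. This term does not
depend on $t$, so it has no effect on the slope.
\end{remark}

\section{Mean speed estimation}\label{sec:speed}
Let $K$ be an integrable function on $[0,1]$ such that
\begin{equation}\label{eq:K}
 \int_0^1K(x)\,\rd x=0,\qquad\int_0^1xK(x)\,\rd x=1 .
\end{equation}
Write $\|K\|_1:=\int_0^1|K(x)|\,\rd x$, and note that $\|K\|_1\geq1$. The
estimator of GJ with bandwidth $h>0$ is
\[
 \hat\mu_h:=-\frac{rb_d}{\rho h^2}\int_0^hK\Big(\frac th\Big)\hat R(t)\,\rd t .
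\]
They study it on the following class.

\begin{definition}
For $L>0$, the class $\sF(L)$ consists of the distributions on $[0,\infty)$
having a differentiable density $f$ such that
\[
 \sup_{x>0}\,(1+x^{l+2})|f^{(l)}(x)|\leq L,\qquad
 \int_0^\infty x^{l+2}|f^{(l)}(x)|\,\rd x\leq L,\qquad l=0,1.
\]
\end{definition}

\begin{theorem}[GJ, Theorem 4.1]\label{th:GJ}
If $(\ln T)^2/T\leq h_*\leq1/(\sqrt T\ln T)$, then
\[
 \limsup_{T\to\infty}\ \sqrt T\sup_{F\in\sF(L)}\|\hat\mu_{h_*}-\mu\|_2
 \leq C\Big(1+\frac1\rho\Big)^{1/2}\big[L(1+L)r\big]^{1/2},
\]
where $C$ depends on $d$ only.
\end{theorem}

We deduce this, with $C=\sqrt2$, from a two-sided non-asymptotic bound.

\begin{theorem}\label{th:sharp}
For every velocity distribution with $\bE\|v\|^2\leq L$, every $T\geq2$ and
every $0<h\leq1$,
\[
 \bigg|\,\|\hat\mu_h-\mu\|_2-\Big(\frac{rb_d\,\mu}{\rho T}\Big)^{1/2}\bigg|
 \leq c\,\|K\|_1\Big(h+\frac1T\Big).
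\]
\end{theorem}

\begin{remark}
Thus for any positive bandwidth $h=o(T^{-1/2})$ one has
$T\,\bE|\hat\mu_h-\mu|^2\to rb_d\mu/\rho$, uniformly over speed distributions
with second moment at most $L$. The limit does not involve the kernel, and $F$
need not have a density.
\end{remark}

\section{Proofs for Section~\ref{sec:cov}}\label{sec:pcov}
\subsection{Proof of Proposition~\ref{prop:expansion}}
Fix $0<t\leq1$, so that $T-t\geq T/2$. Put
\[
 X_s:=N(s+t)-N(s)=\eta(\delta_s),\qquad
 \Gamma:=\frac1{2t(T-t)}\int_0^{T-t}X_s^2\,\rd s .
\]

1$^0$. {\em Passing to increments.} Integrate the identity
$2Z(s)Z(s+t)=Z^2(s)+Z^2(s+t)-X_s^2$ over $[0,T-t]$, and use
$\int_0^TZ^2(s)\,\rd s=T\hat R(0)$. This gives
\begin{equation}\label{eq:polar}
 \hat R(t)=\hat R(0)-t\Gamma+E,\qquad
 E:=\frac1{2(T-t)}\int_0^t\big[2\hat R(0)-Z^2(s)-Z^2(T-s)\big]\rd s .
\end{equation}
Since $N(s)$ is Poisson with mean $\rho$, we have
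$\|Z^2(s)\|_2=(\rho+3\rho^2)^{1/2}$. By Minkowski's inequality,
$\|\hat R(0)\|_2$ is no larger, and so $\|E\|_2\leq ct/T$.

\medskip
2$^0$. {\em The variance of $\Gamma$.} For $s,u\in[0,T-t]$ let
$q(s,u):=\nu(\delta_s^2\delta_u^2)$. As $\delta_s,\delta_u$ take values in
$\{-1,0,1\}$, Lemma~\ref{lem:geom}(b) gives
$|\nu(\delta_s\delta_u)|\leq q(s,u)\leq\nu(\delta_s^2)\leq2t\Lambda$. Hence, by
Lemma~\ref{lem:mom} and Lemma~\ref{lem:geom}(c),
\[
 \cov\{X_s^2,X_u^2\}\leq(1+4t\Lambda)\,q(s,u),\qquad
 \int_0^{T-t}q(s,u)\,\rd u\leq2t\,\nu(\delta_s^2)\leq4t^2\Lambda .
\]
Integrating over $s$ and dividing by $4t^2(T-t)^2$, we obtain
\begin{equation}\label{eq:var}
 \var\Gamma\leq\frac{\Lambda(1+4t\Lambda)}{T-t}\leq\frac{\Lambda+ct}{T}.
\end{equation}

3$^0$. {\em Comparison with the number of visitors.} By Lemmas~\ref{lem:mom}
and~\ref{lem:geom}(b), $\bE X_s^2=\cov\{X_s^2,\eta(V)\}=2t\Lambda_t$. Therefore
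$\bE\Gamma=\Lambda_t$ and $\cov\{\Gamma,\tilde\Lambda\}=\Lambda_t/T$. Together
with (\ref{eq:tilde}), (\ref{eq:var}) and $0\leq\Lambda-\Lambda_t\leq ct$, this
yields
\begin{align*}
 \|\Gamma-\tilde\Lambda\|_2^2
 &=(\Lambda-\Lambda_t)^2+\var\Gamma-\frac{2\Lambda_t}{T}
   +\frac\Lambda T+\frac\rho{T^2}\\
 &\leq(\Lambda-\Lambda_t)^2+\frac{2(\Lambda-\Lambda_t)+ct}{T}+\frac\rho{T^2}
 \ \leq\ c\Big(t+\frac1T\Big)^2 .
\end{align*}
By (\ref{eq:polar}), $\varepsilon(t)=E-t(\Gamma-\tilde\Lambda)$, and the
proposition follows.
\epr

\section{Proofs for Section~\ref{sec:speed}}\label{sec:pspeed}
\subsection{Proof of Theorem~\ref{th:sharp}}
Insert the expansion of Proposition~\ref{prop:expansion} into the definition of
$\hat\mu_h$. By (\ref{eq:K}) and $\mu=rb_d\Lambda/\rho$,
\[
 \hat\mu_h-\mu=\frac{rb_d}{\rho}\bigg[(\tilde\Lambda-\Lambda)
 -\frac1{h^2}\int_0^hK\Big(\frac th\Big)\varepsilon(t)\,\rd t\bigg].
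\]
By Minkowski's inequality, the second term in the brackets has
$\|\cdot\|_2$-norm at most $c\|K\|_1(h+1/T)$. By (\ref{eq:tilde}), the norm of
the first differs from $(\Lambda/T)^{1/2}$ by at most $\sqrt\rho/T$. Finally,
$(rb_d/\rho)(\Lambda/T)^{1/2}=(rb_d\mu/(\rho T))^{1/2}$.
\epr

\subsection{Proof of Theorem~\ref{th:GJ}}
Every $F\in\sF(L)$ satisfies $\bE\|v\|^2\leq L$, hence $\mu\leq\sqrt L$. Since
$\sqrt T(h_*+1/T)\to0$ and $b_d\leq2$, Theorem~\ref{th:sharp} gives
\[
 \limsup_{T\to\infty}\ \sqrt T\sup_{F\in\sF(L)}\|\hat\mu_{h_*}-\mu\|_2
 \leq\Big(\frac{2r\sqrt L}{\rho}\Big)^{1/2}.
\]
If $\sF(L)$ is non-empty, integrating $f(x)\leq L/(1+x^2)$ shows that
$L\geq2/\pi>1/2$. Then $L(1+L)\geq2L\sqrt L\geq\sqrt L$, and the asserted
inequality holds with $C=\sqrt2$.
\epr

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=1pt}
\item Cerdin, T., Calazans, T., Douarche, C. and Marbach, S. (2026). The
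Countoscope for self-propelled particles. arXiv:2604.02907.
\item Goldenshluger, A. (2016). Nonparametric estimation of the service time
distribution in the $M/G/\infty$ queue. {\em Adv. Appl. Probab.} {\bf 48},
1117--1138. The remark cited is in Section~5 of arXiv:1508.00076.
\item Goldenshluger, A. and Jacobovic, R. (2024). Smoluchowski processes and
nonparametric estimation of functionals of particle displacement distributions
from count data. {\em Ann. Appl. Probab.} {\bf 34}, 1224--1270.
arXiv:2108.06954.
\item H\'ajek, J. (1968). Asymptotic normality of simple linear rank statistics
under alternatives. {\em Ann. Math. Statist.} {\bf 39}, 325--346.
\item Kac, M. (1959). {\em Probability and Related Topics in Physical
Sciences}. Interscience, New York.
\item Last, G. and Penrose, M. (2018). {\em Lectures on the Poisson Process}.
Cambridge University Press.
\item Lindley, D. V. (1956). The estimation of velocity distributions from
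counts. {\em Proc. International Congress of Mathematicians (Amsterdam, 1954)},
Vol.~III, 427--444.
\item Smoluchowski, M. v. (1914). Studien \"uber Molekularstatistik von
Emulsionen und deren Zusammenhang mit der Brownschen Bewegung.
{\em Wien. Ber.} {\bf 123}, 2381--2405.
\end{list}
\end{document}
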